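\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=32mm,bottom=32mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\xe}{(\tfrac{x}{\eta})}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf A short derivation of the effective Maxwell system
  for a negative index meta-material}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Lamacz and Schweizer homogenized the time harmonic Maxwell equations
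  in a periodic medium of dielectric resonators and thin connected
  wires. They found a Maxwell system in which both coefficients can have
  a negative real part. We give a short and self-contained proof of
  their theorem. Amp\`ere's law is tested with cell functions that do
  not depend on the period, the current in the wires is computed from
  Sobolev's inequality, and the geometric average of the magnetic field
  is given by an explicit formula. We need no cell problem with boundary
  conditions on the wires, and we never identify the two-scale limit of
  the electric field. The argument includes the boundary of the
  scatterer, for which no regularity is required.
\end{abstract}

\section{Introduction}

A fine arrangement of ordinary materials can respond to an
electromagnetic wave as if its permittivity and its permeability were
both negative. Lamacz and Schweizer \cite{LS} proved this for a medium of
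period $\eta>0$ with two components: dielectric resonators, which change
the permeability, and wires with a radius of order $\eta^2$, which change
the permittivity. The purpose of this note is to give a simpler proof of
their result.

The model consists of the time harmonic Maxwell equations with a
frequency $\omega\in\R$ and the vacuum constants $\eps_0,\mu_0>0$,
\begin{align}
  \curl E^\eta &= \phantom{-}i\omega\mu_0 H^\eta\,,\label{eq:M1}\\
  \curl H^\eta &= -i\omega\eps_0\eps_\eta E^\eta\,.\label{eq:M2}
\end{align}
The resonators occupy a set $\Sigma_\eta$ and the wires a set
$\Gamma_\eta$. For two numbers $\eps_b,\eps_w\in\C$ with positive
imaginary part, the relative permittivity is
\begin{equation}\label{eq:eps}
  \eps_\eta=
  \begin{cases}
    \eps_b\,\eta^{-2}&\text{in }\Sigma_\eta\,,\\
    \eps_w\,\eta^{-2}&\text{in }\Gamma_\eta\,,\\
    1&\text{elsewhere.}
  \end{cases}
\end{equation}
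The task is to find the equations for the weak limit $(E,H)$ of solutions
as $\eta\to0$. The difficulty lies in the product $\eps_\eta E^\eta$,
which is in general unbounded in $L^2$.

\subsection{Literature}

The study of media with two negative coefficients goes back to Veselago
\cite{Veselago}. In homogenization theory, the two effects were first
treated separately. Thin wires were analyzed in \cite{BF06}, in a scaling
that produces a non-local law. An effective permeability was derived for
split rings in \cite{BS} and for dielectric resonators in
\cite{BF04,BBF09,BBF17}. The combination of wires and resonators is due
to \cite{LS}. Later contributions concern perfect conductors of general
topology \cite{SU}, resonators with handles \cite{CR}, and wires along an
interface \cite{SW25,SW26}. We are not aware of a second proof of the
theorem of \cite{LS}.

Several of our tools are taken from these works. The geometric average
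and the variational form of the magnetic cell problem are due to
Bouchitt\'e, Bourel and Felbacq \cite{BBF09,BBF17}. Our formula for this
average is the textbook relation between induction, magnetic field and
magnetization \cite[Chapter 5]{Jackson}; the magnetic moment of the cell
is also used in \cite{BBF17}. Identities like that of Lemma
\ref{lem:wedge} appear in \cite{BS,LS,CR}. From \cite{LS} we take two
ideas concerning the wires: to use curl-free test-functions that equal
$e_j$ on the $j$-th wire and vanish on all other inclusions, and to
express wire integrals through a curl. Potentials that solve Poisson
problems are used for wires in \cite{SW25,SW26}. In conduction problems,
a related comparison of fibre averages with cell averages, by a weighted
Poincar\'e inequality, is made in \cite{Briane}.

\smallskip
The proof differs from that of \cite{LS} in four places (numbers refer to
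the arXiv version).
\begin{enumerate}
\item In \cite[Lemma 3.1, Proposition 3.2]{LS}, the test-functions solve
  Dirichlet problems outside the $\eta$-dependent wires, and their strong
  convergence is shown by comparing energies. We modify a given field in
  tubes of a fixed radius $\delta$, and send first $\eta$ and then
  $\delta$ to zero. In this order weak convergence is sufficient, and a
  rescaled cut-off function provides it.
\item In \cite[Lemma 2.1]{LS}, the two-scale limit of $E^\eta$ is
  identified with a separate capacity argument. This step is not needed
  here.
\item In \cite[Proposition 3.3]{LS}, the wire integrals are computed with
  a truncated logarithmic potential, glued to a rigid rotation, and with
  the two-scale limit of $E^\eta$. We use one application of Sobolev's
  inequality.
\item In \cite[Sections 2.2 and 2.3]{LS}, the magnetic cell problem is a
  system of five equations, its unique solvability is quoted from
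  \cite{BBF09}, and the geometric average rests on a topological
  argument. We work with an explicit average and a single coercive
  variational equation.
\end{enumerate}
The only result from homogenization theory that we use is two-scale
compactness.

\subsection{Geometry}\label{ssec:geometry}

The setting is that of \cite{LS}.

\paragraph{Microscopic geometry.}
We identify the cell $Y=[0,1)^3$ with the flat torus. The resonator
$\Sigma_Y$ is a simply connected Lipschitz domain with closure in
$(0,1)^3$. For $j=1,2,3$, the axis $\Gamma^j_Y\subset Y$ is a straight
line in direction $e_j$ whose two constant coordinates lie in $(0,1)$.
For a fixed $\alpha>0$, the $j$-th wire is the cylinder
\[
  \Gamma_Y^{\eta,j}:=\{y\in Y\,|\,\dist(y,\Gamma_Y^j)<\alpha\eta\}\,,
  \qquad |\Gamma_Y^{\eta,j}|=\pi\alpha^2\eta^2\,.
\]
For small $\eta$, the three wires and $\Sigma_Y$ are assumed to be
pairwise disjoint. In particular, the axes have a positive distance from
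each other and from $\Sigma_Y$.

\paragraph{Macroscopic geometry.}
The equations are posed in an open set $\Omega\subset\R^3$, and the
scatterer is an open set $R$ with $\bar R\subset\Omega$. With unions over
all $k\in\Z^3$ that satisfy $\eta(k+Y)\subset R$, we set
\[
  R_\eta:=\bigcup_k\eta(k+Y)\,,\quad
  \Sigma_\eta:=\bigcup_k\eta(k+\Sigma_Y)\,,\quad
  \Gamma^j_\eta:=\bigcup_k\eta(k+\Gamma_Y^{\eta,j})\,,
\]
and $\Gamma_\eta:=\Gamma^1_\eta\cup\Gamma^2_\eta\cup\Gamma^3_\eta$. Every
compact subset of $R$ is contained in $R_\eta$ when $\eta$ is small.

\subsection{Main result}

The effective coefficients are computed from cell solutions $E^j$ and
$H^j$, which are constructed in Sections \ref{ssec:E} and \ref{ssec:H}
and do not involve the wires:
\begin{equation}\label{eq:coeff}
  A^\eff_{ij}:=\int_Y E^i\cdot E^j\,,\qquad
  \eps^\eff:=A^\eff+\pi\alpha^2\eps_w\,\mathrm{Id}\,,\qquad
  \mu^\eff e_j:=\int_Y H^j\,.
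\end{equation}
These are the tensors of \cite{LS}; the definitions are compared in
Appendix \ref{app}.

\paragraph{Effective equations.}
Let $(\hat\eps,\hat\mu)$ be equal to $(\eps^\eff,\mu^\eff)$ in $R$ and to
$(\mathrm{Id},\mathrm{Id})$ in $\Omega\setminus R$. The limit system is
\begin{align}
  \curl\hat E&=\phantom{-}i\omega\mu_0\,\hat\mu\hat H\,,\label{eq:eff1}\\
  \curl\hat H&=-i\omega\eps_0\,\hat\eps\hat E\,.\label{eq:eff2}
\end{align}

\begin{theorem}[Lamacz and Schweizer]\label{thm}
  In the geometry of Section \ref{ssec:geometry} and with $\eps_\eta$
  from \eqref{eq:eps}, let $(E^\eta,H^\eta)$ solve
  \eqref{eq:M1}--\eqref{eq:M2} in $\Omega$ for a sequence $\eta\to0$.
  Suppose that
  \begin{equation}\label{eq:energy}
    \sup_\eta\int_\Omega|H^\eta|^2+|\eps_\eta|\,|E^\eta|^2<\infty
  \end{equation}
  and that $(E^\eta,H^\eta)\rightharpoonup(E,H)$ in $L^2(\Omega)$. Then
  $\mu^\eff$ is invertible, and $\hat E:=E$ and $\hat H:=\hat\mu^{-1}H$
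  satisfy \eqref{eq:eff1}--\eqref{eq:eff2} as distributions on $\Omega$.
\end{theorem}

{\em 1. Immediate parts of the theorem.}
Equation \eqref{eq:eff1} is the weak limit of \eqref{eq:M1}. For
$\omega=0$, the cell solutions are $H^j=e_j$, so that
$\hat\mu=\mathrm{Id}$, and \eqref{eq:eff2} is the weak limit of
\eqref{eq:M2}. From now on we assume $\omega\neq0$. We have to prove the
invertibility of $\mu^\eff$ and equation \eqref{eq:eff2}.

\smallskip
{\em 2. Idea of the proof.}
We test \eqref{eq:M2} with $w(x/\eta)\fhi(x)$, where $w$ is curl-free,
has the average $e_j$ and vanishes in the resonator. This gives a formula
for $(\curl\hat H)_j$ in all of $\Omega$, see \eqref{eq:master}. The
formula is valid for a large class of fields $w$. We may therefore
evaluate it with one field in $R$ and with another in $\Omega\setminus R$.

\smallskip
{\em 3. Comments on the assumptions.}
No regularity of $\del R$ is required. The Lipschitz property and the
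simple connectedness of $\Sigma_Y$ matter only for the comparison in
Appendix \ref{app}; in Sections \ref{sec:cell} and \ref{sec:macro},
connectedness is enough.

\medskip\noindent{\bf Notation.}
Functions on $Y$ are extended periodically, their derivatives are taken
on the torus, and $H^1_\sharp(Y)$ is the periodic Sobolev space. We write
$\av{f}:=\int_Yf\,dy$. The dot product and the cross product $\wedge$ are
bilinear on $\C^3$. The letter $C$ stands for constants that depend
neither on $\eta$ nor on $\delta$.

\section{Two-scale limits and cell problems}\label{sec:cell}

Let $\fhi\in C_c^\infty(\Omega)$, let $u$ and $\curl u$ be in
$L^2(\Omega)$, and let $f$ and $\curl f$ be in $L^2(Y)$. An integration
by parts gives
\begin{equation}\label{eq:ibp}
  \int_\Omega\curl u\cdot f\xe\,\fhi
  =\int_\Omega\nabla\fhi\cdot\big(f\xe\wedge u\big)
  +\frac1\eta\int_\Omega u\cdot(\curl f)\xe\,\fhi\,.
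\end{equation}
Covering a compact set $K$ with cells, we find for $\eta\le1$
\begin{equation}\label{eq:osc}
  \|f(\cdot/\eta)\|_{L^2(K)}\le C_K\|f\|_{L^2(Y)}\,.
\end{equation}

\paragraph{Two-scale compactness.}
By \cite{Nguetseng,Allaire}, every bounded sequence $u^\eta$ in
$L^2(\Omega)$ has a subsequence and a two-scale limit
$u_0\in L^2(\Omega\times Y)$ such that
\[
  \int_\Omega u^\eta(x)\,f\xe\,\fhi(x)\,dx\to
  \int_\Omega\av{u_0(x,\cdot)f}\,\fhi(x)\,dx
\]
for smooth periodic $f$ and $\fhi\in C_c^\infty(\Omega)$. By
approximation in $L^2$, first of $\fhi$ and then, with \eqref{eq:osc}, of
$f$, this extends to bounded measurable $\fhi$ with compact support and
to $f\in L^2(Y)$. The weak limit of $u^\eta$ is $\av{u_0}$. If
$\eta\curl u^\eta$ is also bounded in $L^2(\Omega)$, then
\eqref{eq:ibp}, multiplied by $\eta$, shows that its two-scale limit is
$\curl_yu_0$.

The bound \eqref{eq:energy}, the equations and
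$|\eps_\eta|\le C\eta^{-2}$ imply that $E^\eta$, $H^\eta$,
$\curl E^\eta$ and $\eta\curl H^\eta$ are bounded in $L^2(\Omega)$, and
that
\begin{equation}\label{eq:small}
  \|E^\eta\|_{L^2(\Sigma_\eta\cup\Gamma_\eta)}\le C\eta\,.
\end{equation}
We pass to a subsequence along which $E^\eta$ and $H^\eta$ have two-scale
limits $E_0$ and $H_0$. They will be described with the spaces
\begin{align*}
  X^E&:=\{w\in L^2(Y,\C^3)\,|\,\curl w=0,\ w=0\text{ in }\Sigma_Y\}\,,\\
  X^H&:=\{v\in L^2(Y,\C^3)\,|\,\curl v\in L^2(Y,\C^3),\
  \curl v=0\text{ a.e.\ in }Y\setminus\Sigma_Y\}\,.
\end{align*}

\subsection{The electric cell problem and the limit $E_0$}\label{ssec:E}

On the torus, a curl-free field is the sum of its average and a gradient.
Since $\Sigma_Y$ is connected, every $w\in X^E$ can therefore be written
as
\begin{equation}\label{eq:potential}
  w=\xi+\nabla p\,,\qquad\xi=\av{w}\,,\quad p\in H^1_\sharp(Y)\,,\quad
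  p(y)=-\xi\cdot y\ \text{ in }\Sigma_Y\,.
\end{equation}
Let $\Theta^j$ minimize the Dirichlet integral among the real functions
in $H^1_\sharp(Y)$ that equal $-y_j$ in $\Sigma_Y$, and set
$E^j:=e_j+\nabla\Theta^j$. Then $E^j\in X^E$, $\av{E^j}=e_j$, and
$\av{E^j\cdot\nabla p}=0$ for every $p\in H^1_\sharp(Y)$ that vanishes in
$\Sigma_Y$. In particular, $\Theta^j$ is harmonic, hence smooth, outside
$\bar\Sigma_Y$.

\begin{lemma}[Properties of $E_0$]\label{lem:E}
  (a) For almost every $x\in R$ we have $E_0(x,\cdot)\in X^E$ and
  $\av{E_0(x,\cdot)\cdot E^j}=(A^\eff E(x))_j$.

  (b) If $q\in C_c^\infty((0,1)^3)$, then
  $\av{E_0(x,\cdot)\cdot\nabla q}=0$ for almost every
  $x\in\Omega\setminus R$.
\end{lemma}

\begin{proof}
  (a) From $\eta\curl E^\eta\to0$ we obtain $\curl_yE_0=0$, and from
  \eqref{eq:small} we obtain $E_0=0$ in $R\times\Sigma_Y$. By
  \eqref{eq:potential}, the field $E_0(x,\cdot)-\sum_iE_i(x)E^i$ is the
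  gradient of a periodic function that vanishes in $\Sigma_Y$. It is thus
  orthogonal to $E^j$.

  (b) For $\fhi\in C_c^\infty(\Omega)$, the function
  $\eta\,\one_{\Omega\setminus R_\eta}\,q\xe\,\fhi$ is smooth, and
  $\eps_\eta=1$ on its support. We use it to test
  $\dive(\eps_\eta E^\eta)=0$, which follows from \eqref{eq:M2}, and find
  \[
    \int_{\Omega\setminus R_\eta}E^\eta\cdot(\nabla q)\xe\,\fhi=O(\eta)\,.
  \]
  The part of $R\setminus R_\eta$ in the support of $\fhi$ has vanishing
  volume in the limit. Hence
  $\int_{\Omega\setminus R}\av{E_0\cdot\nabla q}\,\fhi=0$.
\end{proof}

\subsection{Geometric averaging}

We define the geometric average of $v\in X^H$ as its volume average minus
the magnetic moment of its curl,
\begin{equation}\label{eq:geo}
  \oint v:=\av{v}-\frac12\int_{\Sigma_Y}y\wedge\curl v(y)\,dy\,.
\end{equation}

\begin{lemma}\label{lem:wedge}
  For all $w\in X^E$ and $v\in X^H$ we have
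  $\av{w\wedge v}=\av{w}\wedge\oint v$.
\end{lemma}

\begin{proof}
  The field $f:=\curl v$ is divergence-free and has compact support in
  $(0,1)^3$. Testing with $y_iy_l$ gives
  $\int_{\Sigma_Y}(y_if_l+y_lf_i)=0$. With $w=\xi+\nabla p$ as in
  \eqref{eq:potential}, it follows that
  \[
    \xi\wedge\int_{\Sigma_Y}y\wedge f
    =\int_{\Sigma_Y}\big\{(\xi\cdot f)\,y-(\xi\cdot y)\,f\big\}
    =-2\int_{\Sigma_Y}(\xi\cdot y)\,f=2\av{pf}\,.
  \]
  An integration by parts yields $\av{\nabla p\wedge v}=-\av{pf}$, hence
  $\av{w\wedge v}=\xi\wedge\av{v}-\av{pf}=\xi\wedge\oint v$.
\end{proof}

\subsection{The magnetic cell problem and the limit $H_0$}\label{ssec:H}

With $\|v\|_{X^H}^2:=\av{|v|^2+|\curl v|^2}$, the space $X^H$ is a
separable Hilbert space. The subspace
$X^H_0:=\{v\in X^H\,|\,\oint v=0\}$ is closed and invariant under complex
conjugation. Let $\kappa:=\omega^2\eps_0\mu_0\eps_b$, so that
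$\Im\kappa>0$. The magnetic cell problem asks for $u\in X^H$ with
\begin{equation}\label{eq:cellH}
  b(u,v):=\av{\curl u\cdot\curl v-\kappa\,u\cdot v}=0
  \qquad\text{for all }v\in X^H_0\,.
\end{equation}

\begin{lemma}[Cell solutions]\label{lem:cell}
  For every $\xi\in\C^3$, problem \eqref{eq:cellH} has exactly one
  solution $u$ with $\oint u=\xi$. Let $H^j$ be the solution for
  $\xi=e_j$. Then the matrix $\mu^\eff$ of \eqref{eq:coeff} is
  invertible, and every solution satisfies $\av{u}=\mu^\eff\oint u$.
\end{lemma}

\begin{proof}
  For $v\in X^H$, the imaginary part of $b(v,\bar v)$ gives
  $\Im\kappa\,\av{|v|^2}\le|b(v,\bar v)|$, and then
  $\av{|\curl v|^2}\le|b(v,\bar v)|+|\kappa|\av{|v|^2}$ gives
  $\|v\|_{X^H}^2\le C|b(v,\bar v)|$. Since $\oint\xi=\xi$, the
  Lax--Milgram theorem provides a unique solution $u\in\xi+X^H_0$.
  Linearity yields $\av{u}=\mu^\eff\xi$. If $\mu^\eff\xi=0$, we use
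  $\bar u-\bar\xi\in X_0^H$ to find
  $b(u,\bar u)=b(u,\bar\xi)=-\kappa\av{u}\cdot\bar\xi=0$. Thus $u=0$ and
  $\xi=0$.
\end{proof}

\begin{lemma}[Geometric average of $H_0$]\label{lem:H}
  For almost every $x\in\Omega$ we have $H_0(x,\cdot)\in X^H$ and
  $\oint H_0(x,\cdot)=\hat\mu(x)^{-1}H(x)=\hat H(x)$.
\end{lemma}

\begin{proof}
  The sequence $\eta\curl H^\eta$ is bounded in $L^2(\Omega)$ and equals
  $-i\omega\eps_0\eta E^\eta$ outside $\Sigma_\eta\cup\Gamma_\eta$. The
  volume of $\Gamma_\eta$ is locally of order $\eta^2$, hence
  $\one_{\Omega\setminus\Sigma_\eta}\,\eta\curl H^\eta\to0$ in
  $L^1_{\rm loc}(\Omega)$. The two-scale limit $\curl_yH_0$ therefore
  vanishes outside $R\times\Sigma_Y$. This shows $H_0(x,\cdot)\in X^H$
  and, by \eqref{eq:geo}, $\oint H_0(x,\cdot)=H(x)$ for almost every
  $x\notin R$.

  Now let $\fhi\in C_c^\infty(R)$ and $v\in X_0^H$. For small $\eta$, the
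  field $(\curl v)\xe\,\fhi$ vanishes outside $\Sigma_\eta$, and in
  $\Sigma_\eta$ we have
  $\eta\curl H^\eta=-i\omega\eps_0\eps_b\,\eta^{-1}E^\eta$. We take
  $u=E^\eta$ and $f=v$ in \eqref{eq:ibp}, insert \eqref{eq:M1} and
  multiply by $-i\omega\eps_0\eps_b$:
  \[
    \int_R\big\{\eta\curl H^\eta\cdot(\curl v)\xe
      -\kappa H^\eta\cdot v\xe\big\}\,\fhi
    =i\omega\eps_0\eps_b\int_R\nabla\fhi\cdot\big(v\xe\wedge E^\eta\big)\,.
  \]
  The left side converges to $\int_Rb(H_0(x,\cdot),v)\,\fhi(x)\,dx$. The
  right side converges to zero, because
  $\av{E_0\wedge v}=E\wedge\oint v=0$ in $R$ by Lemmas \ref{lem:E}(a) and
  \ref{lem:wedge}. As $X_0^H$ is separable, $H_0(x,\cdot)$ solves
  \eqref{eq:cellH} for almost every $x\in R$. Lemma \ref{lem:cell} gives
  $H(x)=\mu^\eff\oint H_0(x,\cdot)$.
\end{proof}

\section{Macroscopic equations}\label{sec:macro}

We fix $j\in\{1,2,3\}$ and derive the $j$-th component of
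\eqref{eq:eff2}. Two facts about the wires are needed. A test-function
can be made constant near them without changing it in the weak limit, and
the average of $E^\eta_j$ over the $j$-th wires has the same limit as its
volume average.

\subsection{Test-functions that do not depend on $\eta$}

We call a field $w\in X^E$ with $\av{w}=e_j$ {\em admissible} if it is
smooth near the three axes. We call it {\em adapted} if, in addition,
$w=e_j$ near $\Gamma_Y^j$ and $w=0$ near the other two axes.

\begin{lemma}\label{lem:adapted}
  Every admissible field is a weak $L^2(Y)$-limit of adapted fields.
\end{lemma}

\begin{proof}
  Write $w=e_j+\nabla p$. Set $p^j:=p$ and, for $i\neq j$,
  $p^i:=p+y_j$. Each $p^i$ is smooth in a neighborhood of $\Gamma_Y^i$ in
  the torus, since for $i\neq j$ this axis avoids the face $\{y_j=0\}$.
  Choose a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$
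  on $[2,\infty)$, and define for small $\delta>0$
  \[
    w_\delta:=w-\sum_{i=1}^3\nabla\Big(
    \chi\big(\dist(\cdot,\Gamma_Y^i)/\delta\big)\,p^i\Big)\,.
  \]
  The supports of the three corrections meet neither each other nor
  $\Sigma_Y$, and $w_\delta=w-\nabla p^i$ near $\Gamma_Y^i$. Hence
  $w_\delta$ is adapted. The difference $w_\delta-w$ is bounded by
  $C/\delta$ and is supported in a set of volume at most $C\delta^2$. It
  is thus bounded in $L^2(Y)$ and tends to zero in $L^1(Y)$, so it tends
  weakly to zero in $L^2(Y)$ as $\delta\to0$.
\end{proof}

\subsection{Wire integrals}

\begin{lemma}\label{lem:wire}
  For every $\fhi\in C_c^\infty(\Omega)$ we have, as $\eta\to0$,
  \[
    I_\eta(\fhi):=\frac1{\eta^2}\int_{\Gamma^j_\eta}E^\eta_j\,\fhi
    \ \to\ \pi\alpha^2\int_RE_j\,\fhi\,.
  \]
\end{lemma}

\begin{proof}
  The density $\sigma_\eta:=\eta^{-2}\one_{\Gamma_Y^{\eta,j}}$ has the
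  average $\pi\alpha^2$. Let $U_\eta\in H^1_\sharp(Y)$ be the solution of
  $-\Delta U_\eta=\sigma_\eta-\pi\alpha^2$ with $\av{U_\eta}=0$. The
  inequalities of H\"older and Sobolev give
  \[
    \|\nabla U_\eta\|_{L^2(Y)}^2=\av{\sigma_\eta U_\eta}
    \le\|\sigma_\eta\|_{L^{6/5}(Y)}\|U_\eta\|_{L^6(Y)}
    \le C\eta^{-1/3}\|\nabla U_\eta\|_{L^2(Y)}\,.
  \]
  Since $\sigma_\eta$ does not depend on $y_j$, neither does $U_\eta$.
  The field $g_\eta:=\curl(U_\eta e_j)$ therefore satisfies
  \[
    \curl g_\eta=(\sigma_\eta-\pi\alpha^2)\,e_j\,,\qquad
    \|g_\eta\|_{L^2(Y)}\le C\eta^{-1/3}\,.
  \]
  Let first $\fhi\in C_c^\infty(R)$. For small $\eta$, formula
  \eqref{eq:ibp} with $u=E^\eta$ and $f=g_\eta$ reads
  \[
    I_\eta(\fhi)-\pi\alpha^2\int_RE_j^\eta\,\fhi
    =\eta\int_R\big\{\curl E^\eta\cdot g_\eta\xe\,\fhi
      -\nabla\fhi\cdot\big(g_\eta\xe\wedge E^\eta\big)\big\}\,.
  \]
  By \eqref{eq:osc} and the $L^2$-bounds for $E^\eta$ and
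  $\curl E^\eta$, the right side is $O(\eta^{2/3})$. This proves the claim
  for such $\fhi$.

  For general $\fhi\in C_c^\infty(\Omega)$, estimate \eqref{eq:small} and
  the uniform continuity of $\fhi$ yield
  \[
    |I_\eta(\fhi)|^2\le\frac{C}{\eta^2}\int_{\Gamma_\eta^j}|\fhi|^2
    =C\pi\alpha^2\int_{R_\eta}|\fhi|^2+o(1)\,,
  \]
  with $C$ independent of $\fhi$. Hence
  $\limsup_\eta|I_\eta(\fhi)|\le C\|\fhi\|_{L^2(R)}$, and the claim
  follows from the density of $C_c^\infty(R)$ in $L^2(R)$.
\end{proof}

\subsection{Derivation of the effective system}

\begin{proof}[Proof of Theorem \ref{thm}]
  The matrix $\mu^\eff$ is invertible by Lemma \ref{lem:cell}, so only
  \eqref{eq:eff2} is left. Let $w$ be adapted. For small $\eta$ we have
  \[
    \eps_\eta\,w\xe=w\xe+(\eps_w\eta^{-2}-1)\,\one_{\Gamma_\eta^j}\,e_j
    \qquad\text{in }\Omega\,.
  \]
  For $\fhi\in C_c^\infty(\Omega)$, we take $u=H^\eta$ and $f=w$ in
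  \eqref{eq:ibp}. With $\curl w=0$ and \eqref{eq:M2} we obtain
  \[
    \int_\Omega\nabla\fhi\cdot\big(w\xe\wedge H^\eta\big)
    =-i\omega\eps_0\Big(\int_\Omega E^\eta\cdot w\xe\,\fhi
      +(\eps_w-\eta^2)\,I_\eta(\fhi)\Big)\,.
  \]
  Lemmas \ref{lem:wedge} and \ref{lem:H} give
  $\av{w\wedge H_0}=e_j\wedge\hat H$. The left side thus converges to
  $\int_\Omega\nabla\fhi\cdot(e_j\wedge\hat H)
  =\int_\Omega\hat H\cdot\curl(\fhi e_j)$. On the right side we apply
  Lemma \ref{lem:wire}. The result is the identity of distributions
  \begin{equation}\label{eq:master}
    (\curl\hat H)_j=-i\omega\eps_0\big(\av{E_0\cdot w}
    +\pi\alpha^2\eps_w\,\one_R\,E_j\big)\qquad\text{in }\Omega\,.
  \end{equation}
  When \eqref{eq:master} is tested with $\fhi$, the field $w$ enters only
  through its pairing with the fixed function
  $\int_\Omega E_0(x,\cdot)\fhi(x)\,dx\in L^2(Y)$. By Lemma
  \ref{lem:adapted}, the identity therefore holds for every admissible
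  $w$. Its right side belongs to $L^2(\Omega)$, so it holds almost
  everywhere.

  We evaluate \eqref{eq:master} with two admissible fields. For $w=E^j$,
  Lemma \ref{lem:E}(a) gives
  \[
    (\curl\hat H)_j=-i\omega\eps_0\,(A^\eff E+\pi\alpha^2\eps_wE)_j
    \qquad\text{a.e.\ in }R\,.
  \]
  For $w=e_j-\nabla q$, where $q\in C_c^\infty((0,1)^3)$ equals $y_j$ in
  $\Sigma_Y$, Lemma \ref{lem:E}(b) gives
  \[
    (\curl\hat H)_j=-i\omega\eps_0\,E_j
    \qquad\text{a.e.\ in }\Omega\setminus R\,.
  \]
  Since $j$ was arbitrary, this is \eqref{eq:eff2}.
\end{proof}

\section*{Conclusions}

The effective system of \cite{LS} follows from the integration by parts
\eqref{eq:ibp} with three kinds of cell functions. Fields in $X^H_0$
identify the permeability, the fields $g_\eta$ identify the current in
the wires, and adapted fields give the effective Amp\`ere law.

The wires enter through two elementary estimates. Since they shrink to
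lines, the gradient of a cut-off function around them stays bounded in
$L^2$; this is why they do not change the electric cell problem. Since
$\eta\,\|\sigma_\eta\|_{L^{6/5}(Y)}\to0$, the field along them has the
same limit as the field in the volume; this is why they contribute the
local term $\pi\alpha^2\eps_w$.

\appendix
\section{Comparison of the cell problems}\label{app}

This appendix is not used in the proof. It confirms that the tensors
\eqref{eq:coeff} are those of \cite{LS}. The fields $E^j$ are defined
there with the same potentials $\Theta^j$. The field $H^j$ is defined
there as the first component of the unique solution $(u,J)$ of
\begin{equation}\label{eq:strong}
  \begin{gathered}
    \curl u+i\omega\eps_0J=0\,,\quad\dive u=0\,,\quad\dive J=0
    \quad\text{in }Y\,,\\
    \curl J=i\omega\mu_0\eps_b\,u\quad\text{in }\Sigma_Y\,,\qquad
    J=0\quad\text{in }Y\setminus\bar\Sigma_Y\,,
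  \end{gathered}
\end{equation}
with circulation vector $e_j$. The circulation vector of $u$ is the
vector $c$ with $\av{u\cdot\phi}=c\cdot\av{\phi}$ for all divergence-free
$\phi\in L^2(Y,\C^3)$ that vanish in $\Sigma_Y$. For $\omega=0$, the
first two equations force $u$ to be constant, hence $u=e_j$.

For $\omega\neq0$, we check that the field $u:=H^j$ of Lemma
\ref{lem:cell}, with $J:=i(\omega\eps_0)^{-1}\curl u$, is this solution.
The first, third and fifth equations hold by the definition of $J$.
Periodic gradients lie in $X_0^H$, so \eqref{eq:cellH} gives $\dive u=0$,
and thus $u\in H^1_\sharp(Y)$. Every $v\in C_c^\infty(\Sigma_Y,\C^3)$
also lies in $X_0^H$, because $e_i\wedge\oint v=\av{E^i\wedge v}=0$ for
all $i$. Hence $\curl\curl u=\kappa u$ in $\Sigma_Y$, which is the fourth
equation. Finally, $\phi=e_l\wedge E^i$ is divergence-free and vanishes
in $\Sigma_Y$, so Lemma \ref{lem:wedge} gives
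\[
  c\cdot(e_l\wedge e_i)=e_l\cdot\av{E^i\wedge u}
  =\Big(\oint u\Big)\cdot(e_l\wedge e_i)\qquad\text{for all }i,l\,.
\]
This shows $c=\oint u=e_j$.

\end{document}
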